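\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=31mm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{scholium}[proposition]{Scholium}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ol}{\overline}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\TOP}{\operatorname{TOP}}
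\newcommand{\BTOP}{\operatorname{BTOP}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Counting smoothings of 3-manifolds in 5-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A locally flat 3-manifold in a smooth 5-manifold can be smoothed after a small homotopy, by a theorem of Daher and Powell. We determine how far uniqueness of smoothings can fail, for irreducible 3-manifolds in arbitrary closed oriented 5-manifolds. Spherical 3-manifolds have unique smoothings. For aspherical 3-manifolds, the upper bound given by smoothing theory is attained in every homotopy class of embeddings. In particular, a closed oriented irreducible 3-manifold can be exotically knotted in $S^5$ if and only if it has infinite fundamental group and is not a $\Z/2$-homology sphere.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Y^3$ and $N^5$ are closed, connected, oriented, smooth manifolds, and isotopies of embeddings are ambient. Two smooth embeddings $Y\to N$ are \emph{smoothly equivalent} if they differ by an orientation-preserving diffeomorphism of $N$. To a map $f\colon Y\to N$ we associate the finite group
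\[C(f):=\coker\big(f^*\colon H^2(N;\Z/2)\to H^2(Y;\Z/2)\big),\]
which depends only on the homotopy class of $f$.

\begin{thmx}\label{thm:A}
Suppose that $Y$ is aspherical, and let $e\colon Y\to N$ be a locally flat embedding. There are smooth embeddings $f_c\colon Y\to N$ homotopic to $e$, one for each $c\in C(e)$, such that:
\begin{enumerate}[(i)]
\item the $f_c$ are all topologically isotopic;
\item for $c\neq c'$, no diffeomorphism of $N$ takes $f_c(Y)$ to $f_{c'}(Y)$;
\item every smooth embedding topologically isotopic to the $f_c$ is smoothly equivalent to exactly one of them.
\end{enumerate}
\end{thmx}

The size of this family cannot be exceeded, and spherical 3-manifolds behave in the opposite way.

\begin{thmx}\label{thm:B}
Let $f\colon Y\to N$ be a smooth embedding. The smooth embeddings topologically isotopic to $f$ fall into at most $|C(f)|$ smooth equivalence classes. If $\pi_1(Y)$ is finite, they are all smoothly equivalent.
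\end{thmx}

Daher and Powell \cite{DP} settled the existence problem: every locally flat embedding of a 3-manifold in a smooth 5-manifold becomes smooth after an arbitrarily small homotopy. The two theorems above address the corresponding uniqueness problem. An irreducible 3-manifold is aspherical or has finite fundamental group. So for irreducible $Y$ they give, in every homotopy class of embeddings, the exact maximum of the number of smoothings of one topological isotopy class. The homotopy in Theorem~\ref{thm:A} cannot in general be small, as we show in Section~\ref{sec:unique}. We do not determine the maximum for reducible $Y$, and we do not treat nonorientable manifolds.

\subsection{Exotic knotting in the 5-sphere}

Say that $Y$ can be \emph{exotically knotted} in $N$ if there are two smooth embeddings of $Y$ in $N$ that are topologically isotopic but not smoothly isotopic.

\begin{corollary}\label{cor:S5}
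An irreducible $Y$ can be exotically knotted in $S^5$ if and only if $\pi_1(Y)$ is infinite and $H_1(Y;\Z/2)\neq0$. In that case the greatest number of smooth isotopy classes in one topological isotopy class is $|H_1(Y;\Z/2)|$.
\end{corollary}

To deduce this, recall that $Y$ embeds smoothly in $S^5$ \cite{Hirsch}, and note that $C(f)=H^2(Y;\Z/2)\cong H_1(Y;\Z/2)$. Every orientation-preserving diffeomorphism of $S^5$ is smoothly isotopic to the identity \cite{Cerf,KM}, so here smooth equivalence and smooth isotopy coincide.

Theorem~\ref{thm:A} also applies to embeddings into a ball in $N$. For example, every $N$ contains eight topologically isotopic smooth 3-tori that give eight different diffeomorphism types of pairs.

\subsection{Comparison with other dimensions}

Topologically isotopic smooth links in a 3-manifold are smoothly isotopic. In dimension four, gauge theory detects infinite families of exotically knotted surfaces \cite{FKV,FS}. Theorem~\ref{thm:B} shows that up to smooth equivalence there are no infinite families in dimension five. For submanifolds of codimension two and dimension at least five, the analogue of the class $c$ can be absorbed by reparametrising the submanifold, using the Product Structure and Concordance Implies Isotopy theorems \cite[Essay~I]{KS}. The second of these is unavailable for 3-manifolds, which leaves room for Theorem~\ref{thm:A}\,(ii).

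The closest earlier work in dimension five concerns either existence of smoothings or knotted spheres.
\begin{enumerate}
\item Lashof \cite{Lashof} found a locally flat $S^3\subseteq S^5$ that is not isotopic to a smooth knot, and Cappell and Shaneson \cite{CS73} compared smooth and topological knots and their concordance groups. Shaneson \cite{Sha68}, building on work of Wall, proved that a topologically unknotted smooth $S^3\subseteq S^5$ is smoothly unknotted.
\item Scharlemann \cite{Scharlemann} related non-PL embeddings of a 3-manifold to PL embeddings of homology equivalent 3-manifolds.
\item Daher and Powell \cite{DP} removed the obstruction to smoothing by adding copies of Lashof's knot, and gave conditions under which an isotopy suffices.
\end{enumerate}

\subsection{Outline of the proof of Theorem~\ref{thm:A}}

By \cite{DP} we can start with a smooth embedding. Smoothing theory readily produces candidates $f_c$, by changing the smooth structure on the exterior. The difficulty is that two different structures on the exterior may be related by a self-homeomorphism. For the simplest embeddings this always happens. We therefore construct an embedding whose exterior has very few self-homeomorphisms.

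\medskip
\noindent\textbf{Step 1:} \textit{We homotope the embedding so that its exterior $E$ has a homology equivalence $p\colon E\to X$ that is preserved, up to homotopy, by every relevant self-homeomorphism of $E$. Here $X$ is a 5-manifold with the homology of its own fundamental group.}
\medskip

We use Leary's form \cite{Leary} of the Kan--Thurston construction \cite{KT,BDH} twice. The first application gives $X$. The second makes $p$ factor through an aspherical complex, so that its homotopy class is controlled by fundamental groups. We then rule out outer automorphisms by encoding a labelled Cayley graph in the finite subgroups of $\pi_1(E)$, in the manner of Frucht's theorem on automorphism groups of graphs. All the groups are chosen so that filling in the tubular neighbourhood gives back $\pi_1(N)$. They are realised by manifolds using homology surgery \cite{CS74}, following an idea of Hausmann and Vogel \cite{HV}.

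\medskip
\noindent\textbf{Step 2:} \textit{We show that a homeomorphism that preserves $p$ acts trivially on the smooth structures of $E$.}
\medskip

The mapping torus of such a homeomorphism is homology equivalent to $X\times S^1$. The integral Novikov conjecture, which is known for our groups \cite{Bartels}, forces its Kirby--Siebenmann invariant to vanish. Davis \cite{Davis} used injectivity of assembly in a similar way for 4-manifolds.

\subsection*{Organisation}
Section~\ref{sec:smoothing} constructs the candidates $f_c$ and proves the upper bound. Steps~1 and~2 occupy Sections~\ref{sec:exterior} and~\ref{sec:homeo} respectively. Section~\ref{sec:unique} gives criteria for uniqueness and completes the proof of Theorem~\ref{thm:B}.

\section{Smoothing theory}\label{sec:smoothing}

\subsection{Smooth structures on 5-manifolds}

Let $X$ be a compact smooth 5-manifold, and write $\std$ for its given structure. We consider smooth structures on $X$ that equal $\std$ near $\partial X$, up to isotopy relative to a neighbourhood of $\partial X$. The following is the classification theorem \cite[Theorem~IV.10.1]{KS}; see also \cite[Section~2]{DP}.

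\begin{theorem}\label{thm:KS}
There is a difference class $\ks(\sigma,\sigma')\in H^3(X,\partial X;\Z/2)$. It is additive, natural for homeomorphisms, and compatible with extending structures by $\std$ over a larger smooth 5-manifold. The assignment $\sigma\mapsto\ks(\sigma,\std)$ is a bijection from the set of isotopy classes to $H^3(X,\partial X;\Z/2)$.
\end{theorem}

Let $h\colon X\to X$ be a homeomorphism that is the identity near $\partial X$. Its \emph{Casson--Sullivan invariant} is $\cs(h):=\ks(h^*\std,\std)$. Additivity and naturality give
\begin{equation}\label{eq:action}
\ks(h^*\sigma,\std)=h^*\ks(\sigma,\std)+\cs(h).
\end{equation}
Equivalently, $\cs(h)$ is the obstruction in $H^4(X\times I,\partial(X\times I);\Z/2)\cong H^3(X,\partial X;\Z/2)$ to smoothing $X\times I$, given $\std$ on one end and $h^*\std$ on the other. Hence the mapping torus $T_h$ satisfies
\begin{equation}\label{eq:wang}
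\ks(T_h,\partial T_h)=\delta\cs(h),
\end{equation}
where $\delta\colon H^3(X,\partial X;\Z/2)\to H^4(T_h,\partial T_h;\Z/2)$ is the map in the Wang sequence. The kernel of $\delta$ is the image of $h^*-\Id$.

\subsection{Smoothings of an embedding}

Let $f\colon Y\to N$ be a smooth embedding, with closed tubular neighbourhood $\ol\nu f$ and exterior $E_f$. The boundary $\partial E_f$ is an oriented circle bundle over $Y$. We denote its fibre by $\mu$, so that $\pi_1(N)=\pi_1(E_f)/\ncl{\mu}$. Excision and the exact sequence of the pair $(N,f(Y))$ identify
\[C(f)=\ker\big(H^3(E_f,\partial E_f;\Z/2)\to H^3(N;\Z/2)\big).\]
This is Poincar\'e dual to the kernel of $H_2(E_f;\Z/2)\to H_2(N;\Z/2)$. So each element of $C(f)$ is dual to a \emph{rim torus} $R_\gamma$, by which we mean the restriction of the circle bundle to an embedded loop $\gamma\subseteq Y$.

For $c\in C(f)$ choose a smooth structure $\sigma_c$ on $E_f$ with $\ks(\sigma_c,\std)=c$, and extend it by $\std$ over $\ol\nu f$. The result is isotopic to $\std$ on $N$, by Theorem~\ref{thm:KS}. Thus there is a diffeomorphism $F_c\colon N_{\sigma_c}\to N_{\std}$ that is topologically isotopic to the identity. Define
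\[f_c:=F_c\circ f.\]
This is a smooth embedding in $N_{\std}$, and it is topologically isotopic to $f$.

\begin{proposition}\label{prop:upper}
Every smooth embedding topologically isotopic to $f$ is smoothly equivalent to some $f_c$. If $c=\cs(h)$ for a homeomorphism $h$ of $E_f$ that is the identity near $\partial E_f$, then $f_c$ is smoothly equivalent to $f$.
\end{proposition}

\begin{proof}
Let $f'=F\circ f$ be smooth, where $F$ is topologically isotopic to the identity. Topological normal bundles in codimension two are unique up to isotopy \cite{KSnormal}, and $\TOP(2)\simeq\operatorname{O}(2)$. So after an isotopy relative to $f(Y)$, the homeomorphism $F$ restricts on a neighbourhood of $\ol\nu f$ to a smooth bundle map onto a tubular neighbourhood of $f'(Y)$. Then $F^*\std$ equals $\std$ near $\ol\nu f$. Its difference class $c\in H^3(E_f,\partial E_f;\Z/2)$ vanishes in $H^3(N;\Z/2)$, because $F$ is isotopic to the identity. By Theorem~\ref{thm:KS} there is a diffeomorphism $k\colon N_{\sigma_c}\to N_{F^*\std}$ that fixes $\ol\nu f$ pointwise. The diffeomorphism $FkF_c^{-1}$ takes $f_c$ to $f'$.

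If $c=\cs(h)$, then extending $h$ by the identity gives a homeomorphism $F$ of $N$ with $F\circ f=f$ and with difference class $c$. The last two sentences of the previous paragraph apply again, with $f'=f$.
\end{proof}

\section{Changing the exterior}\label{sec:exterior}

In this section $Y$ is aspherical. A map $q\colon K\to E$ of connected complexes is \emph{acyclic} if it is an isomorphism on homology with $\Z[\pi_1(E)]$ coefficients. It is then onto on $\pi_1$, and an isomorphism on homology with any local coefficients on $E$. Let $\G$ be the class of groups with a finite classifying space and finite asymptotic dimension. We call a homeomorphism of $E_f$ \emph{admissible} if near $\partial E_f$ it is given by a smooth orthogonal bundle map of the normal bundle, covering some diffeomorphism of $Y$.

Here is the precise form of Step~1.

\begin{proposition}\label{prop:step1}
Every smooth embedding $Y\to N$ is homotopic to a smooth embedding $f$ with the following properties. There is a compact oriented smooth 5-manifold $X$ and an acyclic map $p\colon E_f\to X$, restricting to a diffeomorphism of boundaries, such that:
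\begin{enumerate}[(a)]
\item $\Gamma:=\pi_1(X)$ lies in $\G$, and $X\to B\Gamma$ is an isomorphism on integral homology;
\item every admissible homeomorphism of $E_f$ can be changed, by composing it with a diffeomorphism supported in an arbitrarily thin collar of $\partial E_f$, to a homeomorphism $h$ that is the identity near $\partial E_f$ and satisfies $p\circ h\simeq p$ rel.\ $\partial E_f$.
\end{enumerate}
\end{proposition}

We first build suitable complexes, and afterwards replace them by exteriors.

\begin{definition}
Let $E$ be the exterior of a smooth embedding $Y\to N$. A \emph{refinement} of $E$ is an acyclic map $q\colon K\to E$, where $K$ is a finite complex containing $\partial E$, such that $q$ is the identity on $\partial E$ and the kernel of $q_*\colon\pi_1(K)\to\pi_1(E)$ lies in $\ncl{\mu}$.
\end{definition}

\subsection{An aspherical refinement}

Groups in $\G$ are torsion-free. The class $\G$ is closed under extensions, and under taking fundamental groups of finite graphs of groups with vertex and edge groups in $\G$ \cite{BD}. It contains the fundamental groups of finite locally CAT(0) cube complexes \cite{Wright} and of closed aspherical 3-manifolds \cite{MS}.

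Higman's group
\[H=\langle u_i,\ i\in\Z/4\mid u_i^{-1}u_{i+1}u_i=u_{i+1}^2\rangle\]
is an iterated amalgam of copies of $BS(1,2)$. It is acyclic and lies in $\G$ \cite{DV}. It is normally generated by the element $u:=u_1$, which has infinite order. Put
\[D:=H\times\Z,\qquad d:=(u,1).\]
Then $\langle d\rangle\to D$ is a homology isomorphism, and $\langle u\rangle\cap\langle d\rangle=1$. Also $D=\ncl{d}$. Indeed, killing $d$ makes $u$ central, so the image of $H$ is both cyclic and perfect.

\begin{lemma}\label{lem:sharp}
Let $B\in\G$ be acyclic. Then $B*\Z$ embeds in a group $B^\sharp\in\G$, in such a way that the inclusion is a homology isomorphism and the factor $\Z$ normally generates $B^\sharp$.
\end{lemma}

\begin{proof}
Let $B'$ be the HNN extension of $B\times B$ whose stable letter $s$ conjugates $B\times1$ to $1\times B$. Identify $B$ with $B\times1$, and set $B^\sharp:=B'*_{s=u}D$. Since $B\cap\langle s\rangle=1$ and $\langle d\rangle\cap\langle u\rangle=1$, the normal form theorem shows that $B$ and $d$ generate $B*\Z$. By Mayer--Vietoris, $\langle s\rangle\to B'$ is a homology isomorphism. Hence so are $\langle d\rangle\to B^\sharp$ and $B*\Z\to B^\sharp$. Killing $d$ kills $D$, and therefore $s$. This makes the perfect group $B$ abelian, so kills it too.
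\end{proof}

Leary \cite[Theorem~A]{Leary} assigns to each finite simplicial complex $Z$ a finite locally CAT(0) cube complex $\T(Z)$ with a natural map $t\colon\T(Z)\to Z$. This map is an isomorphism on homology with any local coefficients. Subcomplexes of $Z$ give totally geodesic, hence $\pi_1$-injective, subcomplexes of $\T(Z)$. The complex $\T(Z)$ is assembled from the acyclic complexes $\T(\tau)$, for $\tau$ a simplex of $Z$, in the same pattern as $Z$ is assembled from its simplices. So by the van Kampen theorem, killing all the subgroups $\pi_1(\T(\tau))$ in $\pi_1(\T(Z))$ gives $\pi_1(Z)$, when $Z$ is connected.

Fix an exterior $E$, and write $P:=\pi_1(\partial E)$. As $Y$ is aspherical, so is $\partial E$. The group $P$ lies in $\G$ and is not cyclic, and $\mu\in P$ is central of infinite order.

\begin{lemma}\label{lem:aspherical}
There is a refinement $q\colon K\to E$, with $K$ aspherical and $\Pi:=\pi_1(K)\in\G$, having the following property. For some connected complex $A$, there is a $\pi_1$-injective subcomplex $\partial E\times A\subseteq K$, containing $\partial E$ as $\partial E\times\{\mathrm{pt}\}$, on which $q$ is the projection. The normaliser of $P$ in $\Pi$ is $P\times\pi_1(A)$.
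\end{lemma}

\begin{proof}
We construct $K$ in three stages.

Triangulate $E$, and let $A$ be the result of applying $\T$ to the cone on $\partial E$. It is acyclic and aspherical, and there is a $\pi_1$-injective inclusion $\iota\colon\T(\partial E)\to A$. Let $K_0$ be the double mapping cylinder of
\[\partial E\times A\xleftarrow{\ (t,\iota)\ }\T(\partial E)\longrightarrow\T(E).\]
Both maps are $\pi_1$-injective, so $K_0$ is aspherical, with fundamental group
\[\Pi_0=(P\times\pi_1(A))*_{\pi_1(\T(\partial E))}\pi_1(\T(E)).\]
The projection and $t$ define a map $K_0\to E$, which is acyclic by Mayer--Vietoris. List the subgroups $\pi_1(A)$ and $\pi_1(\T(\tau))$, for $\tau$ a simplex of $E$, as $B_1,\dots,B_k$. These are acyclic groups in $\G$, and $\Pi_0/\ncl{B_1,\dots,B_k}=\pi_1(E)$.

The subgroup $P$ is normal in $P\times\pi_1(A)$. It meets the edge group trivially, because $\iota_*$ is injective. So in the Bass--Serre tree, each nontrivial element of $P$ fixes only the vertex with stabiliser $P\times\pi_1(A)$. It follows that this stabiliser is the normaliser of $P$ in $\Pi_0$, and that
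\begin{equation}\label{eq:disjoint}
P\cap gB_jg^{-1}=1\quad\text{for all } g\in\Pi_0 \text{ and all } j.
\end{equation}

For the second stage, join $BH\times S^1$ to $K_0$ by a cylinder from $d$ to $\mu$. The result $K_1$ is aspherical, with fundamental group $\Pi_1=\Pi_0*_{\mu=d}D$. Projecting $BH\times S^1$ to $S^1$ gives an acyclic retraction $K_1\to K_0$, whose kernel on $\pi_1$ is $\ncl{H}$. By \eqref{eq:disjoint} and the normal form theorem, $B_j$ and $u$ generate a subgroup $B_j*\Z$ of $\Pi_1$.

Finally, for each $j$ join a finite classifying space for $B_j^\sharp$ to $K_1$ by a cylinder on $BB_j\vee S^1$, amalgamating the two copies of $B_j*\Z$. Call the result $K$. It is aspherical, and $\Pi=\pi_1(K)\in\G$. Each composite $BB_j\vee S^1\to K_1\to E$ is null-homotopic, since $BB_j$ maps into a simplex or to a point, and $u$ maps to a point. So $K_1\to E$ extends to a map $q\colon K\to E$ that is constant on the new classifying spaces. By Lemma~\ref{lem:sharp} the new pieces contribute no relative homology, and so $q$ is acyclic.

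Killing $H$ in $\Pi$ kills $u$, and hence every $B_j^\sharp$. What remains is $\Pi_0/\ncl{B_1,\dots,B_k}=\pi_1(E)$. Thus $\ker q_*=\ncl{H}$. This lies in $\ncl{\mu}$, since $\mu=d$ normally generates $D$. Therefore $q$ is a refinement.

It remains to compute the normaliser. The group $P$ is not cyclic, so it is not conjugate into the edge group $\langle\mu\rangle$ of $\Pi_1$. Nor is $P$ conjugate in $\Pi_1$ into $B_j*\Z$. For the retraction $\Pi_1\to\Pi_0$ sends $B_j*\Z$ onto $B_j$, and this would contradict \eqref{eq:disjoint}. So $P$ fixes just one vertex in the Bass--Serre trees of the second and third stages, and its normaliser in $\Pi$ lies in $\Pi_0$.
\end{proof}

\subsection{Removing outer automorphisms}

\begin{lemma}\label{lem:marking}
Let $q\colon K\to E$ be as in Lemma~\ref{lem:aspherical}. There is a finite complex $K^+\supseteq K$ and an acyclic retraction $r\colon K^+\to K$, such that $q\circ r$ is a refinement, and such that every automorphism of $\pi_1(K^+)$ preserves $\ker r_*$ and induces an inner automorphism of $\Pi$.
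\end{lemma}

\begin{proof}
Let $g_1,\dots,g_n$ generate $\Pi$, and let $J:=\{0,\infty,1,\dots,n\}$. Choose distinct primes $\ell_j\geq5$ and put $F_j:=\operatorname{SL}_2(\Z/\ell_j)$, for $j\in J$. These groups are quasi-simple and pairwise non-isomorphic, and $H_1(F_j)=H_2(F_j)=0$. Attaching 3-cells to a presentation complex, along spheres that form a basis of its second homology, gives a finite acyclic complex $Z_j$ with $\pi_1(Z_j)=F_j$.

Let $\Pi^+$ be the quotient of the free product of $\Pi$ and all the $F_j$ by the relations
\begin{equation}\label{eq:relations}
[F_0,F_\infty]=[F_0,F_i]=[F_\infty,g_iF_ig_i^{-1}]=[F_j,\mu F_j\mu^{-1}]=1,
\end{equation}
for $1\leq i\leq n$ and $j\in J$. To realise it, start with $K\vee\bigvee_jZ_j$. For each relation $[F_j,xF_lx^{-1}]=1$, attach $Z_j\times Z_l$ along the evident map of $Z_j\vee Z_l$, with the second summand conjugated by the loop $x$. This gives $K^+$, with $\pi_1(K^+)=\Pi^+$. Collapsing the $Z_j$ makes all the attaching maps null-homotopic, so the collapse extends to a retraction $r\colon K^+\to K$. It is acyclic, because $Z_j$, $Z_j\vee Z_l$ and $Z_j\times Z_l$ are acyclic. The kernel $R:=\ker r_*$ is normally generated by the $F_j$. If we kill $\mu$, then the last relations in \eqref{eq:relations} make each $F_j$ abelian, and so trivial. Hence $R\subseteq\ncl{\mu}$, and $q\circ r$ is a refinement.

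The group $R$ is the graph product of the groups $xF_jx^{-1}$ over a graph $\Delta$ of bounded degree. Its vertices are the pairs $(j,x)\in J\times\Pi$, and its edges are
\[\{(0,x),(\infty,x)\},\quad\{(0,x),(i,x)\},\quad\{(\infty,x),(i,xg_i)\},\quad\{(j,x),(j,x\mu)\}.\]
The group $\Pi$ acts on $\Delta$ by left multiplication.

We claim that $\Delta$ can be recovered from $\Pi^+$. First, $R$ is the subgroup generated by the elements of finite order, as $\Pi$ is torsion-free. Every finite subgroup of a graph product of finite groups is conjugate into the direct product of the vertex groups of a clique \cite{Green}. Projecting $R$ to the direct sum of all the vertex groups shows that distinct vertex groups are not conjugate in $R$. It also shows that the maximal finite subgroups are exactly the conjugates of the products over maximal cliques. The quasi-simple normal subgroups of such a product are its factors. So the vertices of $\Delta$ are the $R$-conjugacy classes of quasi-simple normal subgroups of maximal finite subgroups. Two distinct vertices are adjacent exactly when they have representatives that are normal in the same maximal finite subgroup. This proves the claim.

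Consequently an automorphism of $\Pi^+$ induces an automorphism $\alpha$ of $\Pi$ and an automorphism $\beta$ of $\Delta$, with $\beta(x\cdot v)=\alpha(x)\cdot\beta(v)$. Since the $F_j$ are pairwise non-isomorphic, $\beta(j,x)=(j,\alpha(x)z_j)$ for some $z_j\in\Pi$. The first two kinds of edge force all the $z_j$ to equal a single element $z$. The image of the edge $\{(\infty,1),(i,g_i)\}$ is then $\{(\infty,z),(i,\alpha(g_i)z)\}$, so $\alpha(g_i)z=zg_i$. Thus $\alpha$ is conjugation by $z$.
\end{proof}

\subsection{Realising refinements by embeddings}

We recall the homology surgery of Cappell and Shaneson \cite[Sections~1 and~2]{CS74}. Let $(K,\partial K)$ be a finite 5-dimensional simple Poincar\'e pair over $\Z[G]$, with respect to an epimorphism $\pi_1(K)\to G$. Write $\phi$ for the induced map of group rings. A degree one normal map to $(K,\partial K)$ that is the identity on the boundary has an obstruction in $\Gamma^s_5(\phi)$, which is a subgroup of $L^s_5(\Z[G])$. If the obstruction vanishes, the map is normally bordant rel.\ boundary to a simple $\Z[G]$-homology equivalence that is an isomorphism on $\pi_1$. Furthermore $\Gamma^s_6(\phi)\to L^s_6(\Z[G])$ is onto. Each element of $\Gamma_6^s(\phi)$ is the obstruction of a normal bordism from a given equivalence of this kind to another one.

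The next lemma is a version of the lifting theorem of \cite{HV}.

\begin{lemma}\label{lem:realise}
Let $E$ be the exterior of a smooth embedding $f\colon Y\to N$, and let $q\colon K\to E$ be a refinement. Then $f$ is homotopic to a smooth embedding $f'$ for which there is a map $\kappa\colon E_{f'}\to K$ that identifies $\partial E_{f'}$ with $\partial E$ as circle bundles over $Y$, and is an isomorphism on $\pi_1$ and on homology with $\Z[\pi_1(E)]$ coefficients.
\end{lemma}

\begin{proof}
Put $G:=\pi_1(E)$. We may assume that $q$ has trivial torsion in $\operatorname{Wh}(G)$. To arrange this, choose an invertible matrix over $\Z[G]$ that cancels the torsion, and lift its entries to $\Z[\pi_1(K)]$. Wedge 2-spheres to $K$, and attach 3-cells to them according to the lifted matrix. The enlarged complex retracts to $K$ by a map that is an isomorphism on $\pi_1$ and on $\Z[G]$-homology, so it is enough to prove the lemma for it. Now $(K,\partial E)$ is a simple Poincar\'e pair over $\Z[G]$.

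Let $\nu$ be the stable normal bundle of $E$. The map $q$ induces a homology isomorphism of the Thom spectra of $q^*\nu$ and $\nu$, and so an isomorphism $\Omega_*(K;q^*\nu)\to\Omega_*(E;\nu)$ of smooth normal bordism groups. By injectivity in degree four, $\partial E$ bounds a normal map $\kappa\colon E'\to K$. By surjectivity in degree five, we can choose it so that $q\circ\kappa$ is normally bordant rel.\ boundary to $\Id_E$. The obstruction of $\kappa$ in $\Gamma_5^s(\phi)\subseteq L^s_5(\Z[G])$ is the ordinary surgery obstruction of $q\circ\kappa$, so it is zero. We may thus assume that $\kappa$ is an isomorphism on $\pi_1$ and a simple $\Z[G]$-homology equivalence.

A normal bordism from $\Id_E$ to $q\circ\kappa$ now has an obstruction in $L_6^s(\Z[G])$. Lift its negative to $\Gamma_6^s(\phi)$, and change $\kappa$ by a normal bordism realising the lift. After this the obstruction is zero.

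Set $N':=E'\cup\ol\nu f$. Since $q$ is a refinement,
\[\pi_1(N')=\pi_1(K)/\ncl{\mu}=G/\ncl{\mu}=\pi_1(N).\]
Hence $(q\circ\kappa)\cup\Id\colon N'\to N$ is a simple homotopy equivalence. Gluing $\ol\nu f\times I$ to our bordism gives a 6-dimensional normal bordism from $\Id_N$ to this map, with vanishing obstruction. By surgery and the smooth $s$-cobordism theorem, the map is homotopic to a diffeomorphism $N'\to N$. Let $f'$ be the zero section $Y\to\ol\nu f\subseteq N'$ followed by this diffeomorphism.
\end{proof}

We need two facts about a closed oriented aspherical 3-manifold $Y$, both of which use geometrisation. First, a diffeomorphism of $Y$ that is homotopic to the identity is smoothly isotopic to it \cite{Waldhausen,Scott,BO,GMT}. Second, each central element of $\pi_1(Y)$ is represented by the orbit of a smooth circle action, by the Seifert fibre space theorem \cite{CJ,Gabai}.

\begin{proof}[Proof of Proposition~\ref{prop:step1}]
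Apply Lemmas~\ref{lem:aspherical} and~\ref{lem:realise} to the given embedding. This produces a homotopic embedding, whose exterior we call $X$. It maps to an aspherical complex with fundamental group in $\G$, by an isomorphism on $\pi_1$ and on integral homology. This gives~(a).

Next apply Lemmas~\ref{lem:aspherical} and~\ref{lem:marking} to $X$, obtaining $K^+\xrightarrow{r}K\xrightarrow{q}X$, and apply Lemma~\ref{lem:realise} to $q\circ r$. We get a homotopic embedding $f$ and a map $E_f\to K^+$ that is an isomorphism on $\pi_1$. Let $\kappa\colon E_f\to K$ be its composite with $r$, and put $p:=q\circ\kappa$. This is acyclic, and it identifies the boundaries.

Let $h$ be an admissible homeomorphism of $E_f$. Composing with diffeomorphisms supported in a collar, we can change $h|_{\partial E_f}$ by any isotopy through bundle maps. First arrange that $h$ fixes a base point $x_0\in\partial E_f$. By Lemma~\ref{lem:marking}, there is $z\in\Pi$ with $\kappa_*h_*(x)=z\kappa_*(x)z^{-1}$ for all $x\in\pi_1(E_f)$. Since $h$ preserves the boundary, $z$ normalises $P$. So $z=(z_0,a)\in P\times\pi_1(A)$ by Lemma~\ref{lem:aspherical}, and $h|_{\partial E_f}$ induces conjugation by $z_0$ on $P$.

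In particular $h$ preserves the orientation of the fibres, and it covers a diffeomorphism of $Y$ that induces conjugation by the image $\ol z_0\in\pi_1(Y)$. This diffeomorphism is isotopic to the identity, by the first fact above. The track of the base point under the isotopy is $\ol z_0$ times a central element. By the second fact, we can choose the isotopy so that the track is $\ol z_0$. Lift it to an isotopy of bundle maps, and add a rotation of the fibres so that the track of $x_0$ is a loop representing $z_0$. The lifted isotopy ends at a gauge transformation $Y\to\operatorname{SO}(2)$ that fixes $x_0$ and induces the identity on $P$. Its class in $H^1(Y;\Z)$ is therefore zero, so it can be deformed to the identity, keeping $x_0$ fixed. We have now changed $h$ so that it is the identity near $\partial E_f$, and
\[\kappa_*h_*(x)=a\kappa_*(x)a^{-1}.\]

Move $\partial E_f$ inside $\partial E_f\times A\subseteq K$, once around the loop $a$ in the second factor. This motion extends to a homotopy from $\kappa$ to a map $\kappa'$ that equals $\kappa$ on $\partial E_f$. For the appropriate direction of travel, $\kappa'_*=\kappa_*h_*$. As $q$ is the projection on $\partial E_f\times A$, we have $q\circ\kappa'\simeq q\circ\kappa$ rel.\ $\partial E_f$. The maps $\kappa\circ h$ and $\kappa'$ agree on the connected subcomplex $\partial E_f$ and on $\pi_1$, and their target is aspherical. So they are homotopic rel.\ $\partial E_f$. Composing with $q$ proves~(b).
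\end{proof}

\section{Homeomorphisms of the exterior}\label{sec:homeo}

The following proposition is Step~2.

\begin{proposition}\label{prop:step2}
Let $p\colon E_f\to X$ be as in Proposition~\ref{prop:step1}. Let $h$ be a homeomorphism of $E_f$ that is the identity near $\partial E_f$, with $p\circ h\simeq p$ rel.\ $\partial E_f$. Then $h$ acts trivially on $H^3(E_f,\partial E_f;\Z/2)$, and $\cs(h)=0$.
\end{proposition}

Write $\LL$ for the periodic quadratic $L$-spectrum of $\Z$, and $\LL\langle1\rangle$ for its 1-connective cover. We use the following theorem of Bartels \cite{Bartels}; see also \cite[Theorem~B and its corollary]{BR}.

\begin{theorem}\label{thm:novikov}
For $G\in\G$, the assembly map $H_*(BG;\LL)\to L_*^{\langle-\infty\rangle}(\Z[G])$ is injective.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:step2}]
The first assertion holds because $p$ is a homology isomorphism of pairs. In view of \eqref{eq:wang}, it remains to prove that $\ks(T_h,\partial T_h)=0$.

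Let $M:=X\times S^1$. The homotopy from $p\circ h$ to $p$ defines a map $\Phi\colon T_h\to M$ that is a diffeomorphism on the boundary. On infinite cyclic covers $\Phi$ is homotopy equivalent to $p$, so it is acyclic. Since $\BTOP$ is an infinite loop space, $\Phi$ induces a bijection
\[[M/\partial M,\BTOP]\longrightarrow[T_h/\partial T_h,\BTOP].\]
Thus the stable normal bundle of $T_h$ is pulled back from a topological bundle over $M$, compatibly with the identification on the boundary. This makes $\Phi$ a degree one normal map rel.\ boundary. Let $\eta\in[M/\partial M,G/\TOP]$ be its normal invariant. The surgery obstruction of $\eta$ vanishes in $L_6^h(\Z[\Gamma\times\Z])$, because the kernel chain complex of $\Phi$ over $\Z[\Gamma\times\Z]$ is contractible.

By \cite[Section~18]{Ranicki}, the image of this obstruction in $L_6^{\langle-\infty\rangle}$ is obtained from $\eta$ by applying
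\begin{multline*}
[M/\partial M,G/\TOP]\cong H_6(M;\LL\langle1\rangle)\longrightarrow H_6(B\Gamma\times S^1;\LL\langle1\rangle)\\
\longrightarrow H_6(B\Gamma\times S^1;\LL)\longrightarrow L_6^{\langle-\infty\rangle}(\Z[\Gamma\times\Z]).
\end{multline*}
The first arrow is an isomorphism, by Proposition~\ref{prop:step1}\,(a). The cofibre of $\LL\langle1\rangle\to\LL$ has no homotopy in positive degrees, and $B\Gamma\times S^1$ has the homology of the 6-manifold $M$. So the seventh homology of $B\Gamma\times S^1$ with coefficients in this cofibre is zero, and the second arrow is injective. The third arrow is injective by Theorem~\ref{thm:novikov}, since $\Gamma\times\Z\in\G$.

Hence $\eta=0$. It follows that the stable normal bundle of $T_h$ is isomorphic, rel.\ boundary, to the pullback of the normal vector bundle of $M$. Therefore $\ks(T_h,\partial T_h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
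By \cite[Theorem~A]{DP}, $e$ is homotopic to a smooth embedding. Homotope it further to an embedding $f$ as in Proposition~\ref{prop:step1}, and form the embeddings $f_c$ of Section~\ref{sec:smoothing}, for $c\in C(f)=C(e)$. They satisfy (i) by construction.

Suppose that a diffeomorphism $\varphi$ of $N$ takes $f_c(Y)$ to $f_{c'}(Y)$. Then $F_{c'}^{-1}\varphi F_c\colon N_{\sigma_c}\to N_{\sigma_{c'}}$ is a diffeomorphism preserving $f(Y)$. Both structures are standard near $\ol\nu f$. By uniqueness of smooth tubular neighbourhoods, we may assume that the diffeomorphism is an orthogonal bundle map near $\ol\nu f$. It then restricts to an admissible homeomorphism $h$ of $E_f$ with $h^*\sigma_{c'}=\sigma_c$. Modify $h$ as in Proposition~\ref{prop:step1}\,(b), using a collar on which both structures are standard. This preserves the equation $h^*\sigma_{c'}=\sigma_c$. By \eqref{eq:action} and Proposition~\ref{prop:step2},
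\[c=h^*c'+\cs(h)=c'.\]
This proves (ii). Part (iii) follows from (ii) and Proposition~\ref{prop:upper}.
\end{proof}

\section{Conditions for uniqueness of smoothings}\label{sec:unique}

We drop the assumption that $Y$ is aspherical. The next lemma constructs homeomorphisms of the kind that we excluded in Section~\ref{sec:homeo}.

\begin{lemma}\label{lem:unique}
Let $f\colon Y\to N$ be a smooth embedding, and put $G:=\pi_1(E_f)$. Let $\gamma\subseteq Y$ be an embedded loop. Suppose either that $\gamma$ has finite order in $\pi_1(Y)$, or that $[R_\gamma]=0\in H_2(G;\Z)$. Then the class in $C(f)$ dual to $R_\gamma$ equals $\cs(h)$, for some homeomorphism $h$ of $E_f$ that is the identity near $\partial E_f$.
\end{lemma}

\begin{proof}
Let $V$ be Freedman's $E_8$ manifold \cite{FQ}. It has $\ks(V)=1$, and admits a degree one normal map $v\colon V\to S^4$. Push $R_\gamma$ into the interior of $E_f\times I$, where it has a neighbourhood $R_\gamma\times D^4$. Replace this neighbourhood by $R_\gamma\times(V\setminus\mathring D^4)$. We obtain a degree one normal map $Z\to E_f\times I$ that is the identity on the boundary. The class $\ks(Z,\partial Z)$ is dual to a class that maps to $[R_\gamma]\in H_2(E_f;\Z/2)$. The surgery obstruction $\theta\in L_6^s(\Z[G])$ is that of the product $v\times\Id_{R_\gamma}$, taken over $BG$.

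We claim that $\theta=0$. It depends only on the class of $R_\gamma$ in $\Omega_2^{\operatorname{SO}}(BG)=H_2(G;\Z)$, which deals with the second hypothesis. Under the first hypothesis, a positive power of a lift of $\gamma$ is a power of $\mu$, so $\pi_1(R_\gamma)\to G$ is not injective. We can therefore write $R_\gamma=S^1\times S^1$, where the first factor has finite order $m$ in $G$. For a normal map of closed oriented manifolds over a finite group, the obstruction in $L^h$ is determined by the signature and by Arf invariants formed from the Kervaire classes \cite[Theorem~A]{HMTW}. These all vanish for $v\times\Id_{S^1}$, so its obstruction in $L_5^h(\Z[\Z/m])$ is zero. Taking the product with the second circle gives zero in $L_6^s(\Z[\Z/m\times\Z])$ \cite{Sha69}, and this element maps to $\theta$. The claim follows.

So $Z$ is normally bordant rel.\ boundary to an $s$-cobordism $Z'$ from $E_f$ to itself. Bordism rel.\ boundary preserves the image in $H_2(E_f;\Z/2)$ of the dual of the Kirby--Siebenmann class. By the 6-dimensional topological $s$-cobordism theorem, $Z'$ is a product relative to $E_f\times\{0\}\cup\partial E_f\times I$. The product structure gives a homeomorphism $h$ at the other end, and $\cs(h)$ is dual to $[R_\gamma]$.
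\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The upper bound is the first part of Proposition~\ref{prop:upper}. If $\pi_1(Y)$ is finite, then Lemma~\ref{lem:unique} applies to every rim torus. By the second part of Proposition~\ref{prop:upper}, every $f_c$ is then smoothly equivalent to $f$.
\end{proof}

The same lemma gives uniqueness throughout a $C^0$-neighbourhood of certain embeddings.

\begin{scholium}\label{schol}
Let $f\colon Y\to N$ be a smooth embedding whose rim tori all vanish in $H_2(\pi_1(E_f);\Z)$. Let $f'$ be a smooth embedding into the interior of $\ol\nu f$, homotopic there to $f$. Then every smooth embedding topologically isotopic to $f'$ is smoothly equivalent to $f'$.
\end{scholium}

\begin{proof}
We may assume that $E_f\subseteq E_{f'}$. The inclusion $f'(Y)\subseteq\ol\nu f$ is a homotopy equivalence, so extension by zero maps $C(f)$ isomorphically to $C(f')$. By Lemma~\ref{lem:unique}, each element of $C(f)$ is the Casson--Sullivan invariant of a homeomorphism of $E_f$ that is the identity near the boundary. Extend these homeomorphisms by the identity over $E_{f'}$, and apply Proposition~\ref{prop:upper}.
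\end{proof}

The hypothesis holds whenever $\pi_1(E_f)$ is cyclic, and every $Y$ has such an embedding in $S^5$. Indeed, $Y$ bounds a spin 4-manifold $W$ with one 0-handle and otherwise only 2-handles. Then $W\times I$ is a boundary connected sum of copies of $S^2\times D^3$, so it embeds in $S^5$ with simply connected complement. The exterior of $\partial W$ therefore has fundamental group $\Z$. If $Y$ is aspherical and $H_1(Y;\Z/2)\neq0$, Scholium~\ref{schol} shows that this embedding is not a limit of embeddings as in Theorem~\ref{thm:A}. So that theorem, unlike the existence theorem of \cite{DP}, requires a large homotopy.

\end{document}
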